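\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{open}{Open question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\ordset}{\mathcal{O}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title{Exact growth constants for the number of distinct values\\ in pinnacle set enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

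\begin{document}

\maketitle

\begin{abstract}
The enumerative theory of pinnacle sets revolves around two functions: the number $|\sym_n(P)|$ of permutations of size $n$ with pinnacle set $P$, and the number $|\ordset(P)|$ of admissible orderings of $P$. Fang (2022) asked whether the number of distinct values of $|\ordset(P)|$ over all $P$ of size $k$ has growth constant $3$. We prove that it does. We also prove that $|\sym_n(P)|$ takes $2^{n-o(n)}$ distinct values, which is the number of pinnacle sets up to a subexponential factor. In both cases, we construct a large free semigroup of transfer matrices, and then a short suffix that compresses a vector into a single integer without loss of information. For admissible orderings, the suffix is analyzed using the $p$-adic roots of Laguerre polynomials and the Subspace Theorem.

\medskip\noindent
\textbf{Keywords:} permutation, pinnacle set, admissible ordering, growth constant, Subspace Theorem
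\end{abstract}

\section{Introduction}

Let $\pi = \pi_1 \pi_2 \cdots \pi_n$ be a permutation of $[n] = \{1, \ldots, n\}$. An entry $\pi_i$ with $1 < i < n$ is a \tdef{pinnacle} if it is larger than both of its neighbors, and these entries form the \tdef{pinnacle set} of $\pi$. We write $\sym_n(P)$ for the set of permutations of $[n]$ whose pinnacle set is $P$, and we call $P$ \tdef{admissible} if this set is not empty for some $n$. An ordering of $P$ is \tdef{admissible} if it is the left-to-right order of the pinnacles in some permutation with pinnacle set $P$. These orderings form the set $\ordset(P)$.

The problem of computing $|\sym_n(P)|$ was raised in \cite{DNPT}. Formulas and recurrences were then found in \cite{DHHIN}, \cite{DLMSSS}, \cite{FNT}, \cite{Fang} and \cite{Minnich}. Admissible orderings were introduced in \cite{Rusu}, characterized in \cite{RT}, and counted in \cite{DLMSSS}, \cite{Fang} and \cite{Minnich}. Both functions can now be evaluated quickly. Much less is known in the opposite direction: how much information on $P$ do these numbers retain?

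Let $\alpha_k$ be the number of distinct values of $|\ordset(P)|$ for $P$ admissible of size $k$. It was shown in \cite{Fang} that $|\ordset(P)|$ depends only on a Motzkin path of length $k-1$ attached to $P$. Hence $\alpha_k$ is at most the Motzkin number $\Mot_{k-1} = 3^{k-o(k)}$. However, a single value can be shared by exponentially many paths (see Remark~\ref{rmk:fibers}). After computing $\alpha_k$ up to $k = 19$, Fang asked whether its growth constant is nevertheless $3$. This is one of the two open questions of that article, the other one having been settled in \cite{Minnich}. Our main result answers it.

\begin{thm}[Open question~2 in \cite{Fang}]\label{thm:alpha}
  We have $\displaystyle \lim_{k \to \infty} \alpha_k^{1/k} = 3$.
\end{thm}

We also solve the same problem for the number of permutations. Let $\beta_n$ be the number of distinct non-zero values of $|\sym_n(P)|$ for $P \subseteq [n]$. It is at most the number of admissible subsets of $[n]$, which is $\binom{n-1}{\lfloor (n-1)/2 \rfloor}$ by \cite{DNPT}. This bound is sharp on the exponential scale.

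\begin{thm}\label{thm:beta}
  We have $\displaystyle \lim_{n \to \infty} \beta_n^{1/n} = 2$.
\end{thm}

In other words, there is a family of $2^{n-o(n)}$ pinnacle sets on which the integer $|\sym_n(P)|$ determines $P$. We are not aware of any earlier exponential lower bound for either $\alpha_k$ or $\beta_n$.

We start from the weighted Motzkin paths of \cite{Fang}, which come from a variant of the bijection of \cite{FV}. They express each of the two functions as one entry of a product of transfer matrices. Both proofs then have two steps. First, we find a large family of products, with matrices of bounded dimension, that send a fixed integer vector to distinct vectors. Second, we append to all these products a common suffix, which takes only an $\varepsilon$-fraction of the total length. The suffix acts on the vectors as a linear form, and we show that this form vanishes on no small non-zero integer vector. A short suffix can do so because the weights of steps are unbounded: it travels much higher than the rest of the path.

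Counting the distinct values of a counting function is an old type of problem, see \cite{CP} for a discussion. The works closest to ours in spirit concern spanning trees of graphs: \cite{CKP}, \cite{ABG} and \cite{Jain}. They also encode words by products of integer matrices, and then have to pass from a vector to a single number. There, the matrices are of size $2$ and the word is recovered by continued fractions. Here, to lose nothing in the exponent, we let the dimension be arbitrarily large, and both steps require other arguments. Our use of the Subspace Theorem follows a standard pattern for power sums with a dominant root, for which we refer to the account of the work of Corvaja and Zannier in \cite{Bilu}.

The plan of the article is the following. Section~\ref{sec:ceil} expresses $|\ordset(P)|$ by transfer matrices. The two steps above are carried out in Section~\ref{sec:free} (Proposition~\ref{prop:free}) and Section~\ref{sec:read} (Proposition~\ref{prop:read}), where we prove Theorem~\ref{thm:alpha}. Sections~\ref{sec:free2} and~\ref{sec:read2} contain the corresponding steps for $|\sym_n(P)|$ (Propositions~\ref{prop:free2} and~\ref{prop:read2}) and the proof of Theorem~\ref{thm:beta}. Throughout, $\|\cdot\|$ is the largest absolute value of the entries of a vector, or of the coefficients of a polynomial.

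\section{Ceilings and transfer matrices}\label{sec:ceil}

A \tdef{Motzkin path} goes from height $0$ to height $0$ by up, horizontal and down steps, and has no point of negative height. Following \cite{Fang}, we give weight $1$ to an up step, weight $2(h+1)$ to a horizontal step at height $h$, and weight $h(h+1)$ to a down step starting at height $h$. Weights are multiplied along a path. By \cite{DNPT}, a set $P = \{p_1 > \cdots > p_k\}$ is admissible if and only if $p_i \geq 3 + 2(k-i)$ for all $i$. The only other facts on permutations that we need are the following.

\begin{thm}[Corollary~2.4, Corollary~6.3 and Theorem~6.4 in \cite{Fang}]\label{thm:fang}
  Let $P = \{p_1 > \cdots > p_k\} \subseteq \{2, \ldots, n\}$.
  \begin{enumerate}
  \item[(i)] $|\sym_n(P)|$ is the total weight of the Motzkin paths of length $n-1$ in which, for $2 \leq j \leq n$, the $(n+1-j)$-th step is an up step if and only if $j \in P$.
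  \item[(ii)] Suppose that $P$ is admissible and $k \geq 1$. Let $\ell_1 = 0$ and $\ell_i = \min(\ell_{i-1}+1,\, p_i - 3 - 2(k-i))$ for $2 \leq i \leq k$. Then $|\ordset(P)|$ is the total weight of the Motzkin paths of length $k-1$ whose $i$-th step starts at height at most $\ell_i$ for every $i \in [k-1]$.
  \end{enumerate}
\end{thm}

We call \tdef{level} the height plus one. A \tdef{ceiling} of length $T$ is a sequence $c = (c_0, \ldots, c_T)$ of positive integers with $c_0 = 1$ and $|c_t - c_{t-1}| \leq 1$ for all $t$. It is \tdef{closed} if $c_T = 1$. A path is \tdef{below} $c$ if its level after $t$ steps is at most $c_t$ for all $t$. For a closed ceiling $c$, let $W(c)$ be the total weight of the Motzkin paths of length $T$ below $c$.

\begin{lem}\label{lem:ceil}
  The number of distinct values of $W(c)$ over closed ceilings of length $k-1$ is $\alpha_k$. In particular, $\alpha_k \leq 3^{k-1}$.
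\end{lem}
\begin{proof}
  Given $c$, we take $p_i = c_{i-1} + 2 + 2(k-i)$ for $i \in [k]$. These numbers are strictly decreasing and form an admissible set $P$. By induction, $\ell_i = c_{i-1} - 1$, so $|\ordset(P)| = W(c)$. Conversely, for an admissible $P$, the set of paths in Theorem~\ref{thm:fang}(ii) is not empty and is stable under pointwise maximum. It thus consists of all the Motzkin paths below its largest element, whose levels form a closed ceiling.
\end{proof}

We work with finitely supported real sequences $u = (u_s)_{s \geq 1}$, with the convention $u_0 = 0$. We identify $\RR^h$ with the sequences supported on $[h]$, and we write $e_1 = (1, 0, 0, \ldots)$. Let $\Pi_h$ be the projection that keeps the first $h$ entries, and let $J$ be the operator
\begin{equation}\label{eq:J}
  (Ju)_s = s\,(u_{s-1} + 2u_s + u_{s+1}).
\end{equation}
We denote by $J_h$ the $h \times h$ matrix of $\Pi_h J$ on $\RR^h$. The \tdef{states} of a ceiling $c$ of length $T$ are the vectors
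\[
  u^0 = e_1, \qquad u^t = \Pi_{c_t} J u^{t-1} \quad (1 \leq t \leq T).
\]
Their entries are non-negative integers, and $u^t_s > 0$ exactly when $s \leq c_t$. From \eqref{eq:J}, the lowest and the highest non-zero entries never decrease:
\begin{equation}\label{eq:mono}
  u^t_1 \geq u^{t-1}_1, \qquad u^t_{c_t} \geq u^{t-1}_{c_{t-1}}.
\end{equation}

\begin{lem}\label{lem:state}
  For a closed ceiling $c$ of length $T$, we have $W(c) = u^T_1$.
\end{lem}
\begin{proof}
  Let $y^t_s$ be the total weight of the Motzkin prefixes of length $t$ below $c$ that end at level $s$. For $s \leq c_t$, we have $y^t_s = y^{t-1}_{s-1} + 2s\,y^{t-1}_s + s(s+1)\,y^{t-1}_{s+1}$. Multiplying by $s!$, we get $u^t_s = s!\,y^t_s$ by induction.
\end{proof}

Given two positive integers $L$ and $H$, a \tdef{block} is a Motzkin path of length $L$ lifted to level $H$. That is, it is an integer sequence $b = (b_0, \ldots, b_L)$ with $b_0 = b_L = H$, $b_t \geq H$ and $|b_t - b_{t-1}| \leq 1$. There are $\Mot_L$ blocks. Appending $b$ to a ceiling that ends at level $H$ multiplies its last state by the $H \times H$ matrix
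\[
  X_b = (\Pi_{b_L} J) \cdots (\Pi_{b_2} J)(\Pi_{b_1} J).
\]

\begin{lem}\label{lem:invertible}
  For every block $b$, the matrix $X_b$ is invertible.
\end{lem}
\begin{proof}
  Let $(B^- u)_s = u_{s-1} + u_s$ and $(B^+ u)_s = u_s + u_{s+1}$. Then $J = \operatorname{diag}(1, 2, \ldots) B^+ B^-$. All minors of a non-negative bidiagonal matrix are non-negative, and the same holds for $J$ by the Cauchy--Binet formula. Now $X_b$ is the product of the submatrices of $J$ with rows $[b_t]$ and columns $[b_{t-1}]$. We expand $\det X_b$ by Cauchy--Binet, and we keep only the term in which all the index sets are $[H]$. This gives $\det X_b \geq (\det J_H)^L = ((H+1)!)^L > 0$.
\end{proof}

\section{Recovering a ceiling from its last state}\label{sec:free}

Each down step of a ceiling is a linear map with a kernel, so it is not clear that the last state remembers the ceiling. We show that it does for concatenations of blocks, provided that $H$ is large compared with $L$.

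\begin{prop}\label{prop:free}
  For every $L \geq 1$, there are $H > L$ and a ceiling $a$, with levels at most $H$ and ending at level $H$, that have the following property. For every $M \geq 0$, the $(\Mot_L)^M$ ceilings formed by $a$ followed by $M$ blocks have distinct last states.
\end{prop}

The idea is to run \eqref{eq:J} backward in time. To do so, we only miss the lowest entry of the previous state, and this entry turns out to be exponentially smaller than the highest one. We first prove such an estimate for a flat ceiling. The matrix $J_H$ is non-negative and irreducible, with a positive diagonal. By the Perron--Frobenius theorem, it has a positive eigenvector $g$, with eigenvalue $\lambda$, and $\lambda^{-t} J_H^t e_1$ converges to a positive multiple of $g$.

\begin{lem}\label{lem:perron}
  Let $H \geq 4$ and $h = \lfloor H/4 \rfloor$. For $1 \leq s \leq h$, we have $g_s \leq \sqrt{H}\, 5^{s-h} g_H$.
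\end{lem}
\begin{proof}
  With $g_0 = g_{H+1} = 0$, the eigenvector satisfies
  \[
    g_{s-1} + g_{s+1} = (\lambda/s - 2)\, g_s \qquad (1 \leq s \leq H).
  \]
  The case $s = H$ gives $\lambda \geq 2H$. For $s \leq h$, we thus have $g_{s-1} + g_{s+1} \geq 6 g_s$, and $g_{s+1} \geq 5 g_s$ follows by induction. It remains to compare $g_h$ with $g_H$. Consider the Tur\'an determinants $\tau_s = g_s^2 - g_{s-1} g_{s+1}$. For $1 \leq s < H$,
  \[
    \tau_{s+1} - \tau_s = g_{s+1}(g_{s-1} + g_{s+1}) - g_s (g_s + g_{s+2}) = \frac{\lambda}{s(s+1)}\, g_s g_{s+1} > 0.
  \]
  As $\tau_1 = g_1^2$ and $\tau_H = g_H^2$, we get $g_H^2 \geq \tau_{h+1} - \tau_h \geq g_h^2 / H$.
\end{proof}

The next lemma, a simple instance of total positivity, transfers the estimate to higher ceilings.

\begin{lem}\label{lem:compare}
  Let $v \in \RR^H$ have positive entries, and let $u$ be a non-negative sequence. If $u_s / v_s$ is weakly increasing for $s \in [H]$, then so is $(Ju)_s / (Jv)_s$.
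\end{lem}
\begin{proof}
  We use twice that $(x+x')/(y+y')$ lies between $x/y$ and $x'/y'$ when $y, y' > 0$. Let $r_s = (u_{s-1} + u_s)/(v_{s-1} + v_s)$ for $s \in [H+1]$, where $v_{H+1} = 0$. Then
  \[
    r_1 = u_1/v_1 \leq r_2 \leq u_2/v_2 \leq \cdots \leq r_H \leq u_H/v_H \leq r_{H+1},
  \]
  and $(Ju)_s/(Jv)_s$ lies between $r_s$ and $r_{s+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
  Let $\eta = 2\sqrt{H}\, 5^{L+1-\lfloor H/4 \rfloor}$. We choose $H \geq 4(L+1)$ large enough to have
  \begin{equation}\label{eq:choiceH}
    (16 L H^2)^L \eta < 1.
  \end{equation}
  Let $v^t = J_H^t e_1$. By Lemma~\ref{lem:perron}, there is $T_0 \geq H$ such that $v^t_s \leq \eta\, v^t_H$ for all $t \geq T_0$ and $s \leq L+1$. We take for $a$ the ceiling $a_t = \min(t+1, H)$ of length $T_0$, whose states are $v^0, \ldots, v^{T_0}$.

  Let $c$ be formed by $a$ followed by blocks, and let $u^t$ be its states. We have $u^{T_0} = v^{T_0}$, and $c_t \geq H$ for $t \geq T_0$. By Lemma~\ref{lem:compare} and induction on $t$, the ratio $u^t_s / v^t_s$ is weakly increasing for $s \in [H]$ whenever $t \geq T_0$. Therefore,
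  \begin{equation}\label{eq:floor}
    u^t_s \leq \eta\, u^t_H \qquad (t \geq T_0,\ s \leq L+1).
  \end{equation}

  Now suppose that two such ceilings $c$ and $\bar c$, with $M \geq 1$ blocks and of length $T$, have the same last state $u^T = \bar u^T$. Let $\mu = u^T_1 > 0$. Applying \eqref{eq:J} $L$ times, we get $\mu \leq (4L)^L \max_{s \leq L+1} u^{T-L}_s$. As $c_{T-L} = H$, it follows from \eqref{eq:floor} and \eqref{eq:mono} that
  \begin{equation}\label{eq:top}
    u^t_1 \leq \mu \leq (4L)^L \eta\, u^t_{c_t} \qquad (T-L \leq t \leq T).
  \end{equation}
  The same holds for $\bar c$ and its states.

  We prove by downward induction that, for $T-L \leq t \leq T$,
  \begin{equation}\label{eq:backward}
    c_t = \bar c_t \quad \text{and} \quad \|u^t - \bar u^t\| \leq (4H^2)^{T-t} \mu.
  \end{equation}
  This is true for $t = T$. Assume it for some $t > T-L$, and let $K = (4H^2)^{T-t} \mu$ and $\delta = u^{t-1} - \bar u^{t-1}$. We have $\delta_0 = 0$, and $|\delta_1| \leq \mu \leq K$ by \eqref{eq:top}. By \eqref{eq:J} and the induction hypothesis,
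  \[
    |\delta_{s-1} + 2\delta_s + \delta_{s+1}| \leq K \qquad (1 \leq s \leq c_t).
  \]
  By induction on $s$, we get first $|\delta_{s-1} + \delta_s| \leq sK$, and then $|\delta_s| \leq s^2 K$, for $1 \leq s \leq c_t + 1$. The other entries of $\delta$ are zero, and $c_t + 1 \leq 2H$. Hence $\|\delta\| \leq 4H^2 K$, as required. If we had $c_{t-1} > \bar c_{t-1}$, then $u^{t-1}_{c_{t-1}}$ would be an entry of $\delta$, so it would be at most $(4H^2)^L \mu$. By \eqref{eq:top}, this would give $\mu \leq (16LH^2)^L \eta\, \mu$, contradicting \eqref{eq:choiceH}. The case $c_{t-1} < \bar c_{t-1}$ is symmetric, and \eqref{eq:backward} is proved.

  The ceilings $c$ and $\bar c$ thus have the same last block. By Lemma~\ref{lem:invertible}, we have $u^{T-L} = \bar u^{T-L}$ exactly, and $c = \bar c$ follows by induction on $M$.
\end{proof}

\section{Distinct values of $|\ordset(P)|$}\label{sec:read}

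We now need to close the ceilings of Proposition~\ref{prop:free} in such a way that distinct states give distinct integers. It suffices to climb to a well-chosen level $R$, to stay there for a while, and to come down. The point of the following statement is that $\Gamma$ is arbitrarily large for a fixed $H$.

\begin{prop}\label{prop:read}
  For every $H \geq 1$ and $\Gamma > 1$, there are an integer $R \geq H$ and a constant $\kappa > 0$ with the following property. For every $N \geq 0$, if a non-zero vector $\delta \in \ZZ^H$ satisfies $(J_R^N \delta)_1 = 0$, then $\|\delta\| \geq \kappa\, \Gamma^N$.
\end{prop}

Let $\Lambda_R(x)$ be the characteristic polynomial of $J_R$. We have $\Lambda_0 = 1$, $\Lambda_1 = x-2$ and $\Lambda_R = (x - 2R)\Lambda_{R-1} - R(R-1)\Lambda_{R-2}$. This is the recurrence of the monic Laguerre polynomials $(-1)^R R!\, L_R^{(1)}(x)$, see \cite[Section~5.1]{Szego}, so
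\begin{equation}\label{eq:laguerre}
  \Lambda_R(x) = \sum_{j=0}^R (-1)^j\, R(R-1)\cdots(R-j+1) \binom{R+1}{j} x^{R-j}.
\end{equation}
For each prime $p$, we fix an extension to $\overline{\QQ}$ of the $p$-adic absolute value, normalized by $|p|_p = 1/p$. We write $|\cdot|_\infty$ for the usual absolute value.

\begin{lem}\label{lem:roots}
  Let $R$ be a prime. Then $\Lambda_R$ is irreducible over $\QQ$. For every odd prime $p$ dividing $R-1$, it has one root $\lambda_p$ with $|\lambda_p|_p = 1$, and all its other roots $\lambda$ satisfy $|\lambda|_p \leq p^{-1/p}$.
\end{lem}
\begin{proof}
  In \eqref{eq:laguerre}, the coefficients with $j \geq 1$ are multiples of $R$, and the constant term $\pm (R+1)!$ is not a multiple of $R^2$. Eisenstein's criterion gives the first claim.

  The coefficients for $j = 0$ and $j = 1$ are $1$ and $-R(R+1) \equiv -2 \pmod p$, both prime to $p$. For $j \geq 2$, the coefficient is a multiple of $(R-1)\cdots(R-j+1)$. This is a product of $j-1$ consecutive integers starting with a multiple of $p$, so its $p$-adic valuation is at least $(j-1)/p$. The Newton polygon, drawn with $j$ as abscissa, thus starts with a horizontal side of length $1$, and its other sides have slope at least $1/p$. These slopes are the valuations of the roots.
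\end{proof}

Each prime $p$ gives only a small gap $p^{1/p}$ between the dominant root and the others. However, the product of these gaps over all odd primes diverges. To exploit many primes at once, we use the $p$-adic Subspace Theorem of Schmidt and Schlickewei.

\begin{thm}[See Theorem~2.3 in \cite{Bilu}]\label{thm:subspace}
  Let $S$ be a finite set of primes. For each $p \in S \cup \{\infty\}$, let $\xi_{1,p}, \ldots, \xi_{d,p}$ be linearly independent linear forms in $d$ variables with algebraic coefficients. For every $\varepsilon > 0$, the non-zero solutions $x \in \ZZ^d$ of
  \[
    \prod_{p \in S \cup \{\infty\}} \prod_{i=1}^d |\xi_{i,p}(x)|_p \leq \|x\|^{-\varepsilon}
  \]
  lie in finitely many proper subspaces of $\QQ^d$.
\end{thm}

We need the following standard consequence. Its exponent does not depend on the degrees of the algebraic numbers, which is essential here, as $R$ grows with $S$.

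\begin{lem}\label{lem:roth}
  Let $S$ be a finite set of primes, and for $p \in S$, let $\lambda_p$ be an algebraic number of degree at least $H$. There is $\kappa_1 > 0$ such that every non-zero $f \in \ZZ[x]$ of degree less than $H$ satisfies
  \[
    \prod_{p \in S} |f(\lambda_p)|_p \geq \kappa_1 \|f\|^{-H-1}.
  \]
\end{lem}
\begin{proof}
  Let $1 \leq d \leq H$. For $p \in S$, let $\xi_p$ be a linear form in $d$ variables with algebraic coefficients that vanishes at no non-zero rational point. We show by induction on $d$ that $\|x\|^{H+1} \prod_{p \in S} |\xi_p(x)|_p$ is bounded below by a positive constant on $\ZZ^d \setminus \{0\}$. The lemma is the case $d = H$ with $\xi_p(f) = f(\lambda_p)$.

  For $d = 1$, the claim follows from $\prod_{p \in S} |x|_p \geq 1/|x|$. For $d \geq 2$, we complete each $\xi_p$ to an independent family using $d-1$ coordinate forms, and we take the $d$ coordinate forms for $p = \infty$. If $\|x\|^{H+1} \prod_{p \in S} |\xi_p(x)|_p \leq 1$, then the double product in Theorem~\ref{thm:subspace} is at most $\|x\|^{d-H-1} \leq \|x\|^{-1}$. Such points thus lie in finitely many proper subspaces. In each of them, we take coordinates with respect to a basis of the lattice of integer points. This changes the norm by at most a constant factor, and the induction hypothesis applies.
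\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:read}]
  As $\sum_p (\log p)/p$ diverges, there is a finite set $S$ of odd primes with
  \[
    \prod_{p \in S} p^{1/p} \geq \Gamma^{H+1}.
  \]
  By Dirichlet's theorem, there is a prime $R \geq H$ that is congruent to $1$ modulo every $p \in S$. In the following, $C_1, C_2, C_3$ are positive constants that depend neither on $N$ nor on $\delta$.

  By Lemma~\ref{lem:roots}, the quotient $\QQ[x]/(\Lambda_R)$ is a number field. The map $f \mapsto (f(J_R) e_1)_1$ is a linear form on this field, and it sends $1$ to $1$. It is therefore equal to $f \mapsto \operatorname{Tr}(\theta f)$ for a non-zero element $\theta$ of the field. In other words, for every $f \in \QQ[x]$,
  \begin{equation}\label{eq:trace}
    (f(J_R) e_1)_1 = \sum_{\lambda} \theta(\lambda) f(\lambda),
  \end{equation}
  where $\lambda$ runs over the roots of $\Lambda_R$, and no $\theta(\lambda)$ is zero.

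  The vectors $J_R^i e_1$ for $0 \leq i < H$ form a triangular basis of $\QQ^H$. Hence, for a suitable integer $C_1$, we can write $C_1 \delta = f(J_R) e_1$, where $f \in \ZZ[x]$ is non-zero, has degree less than $H$, and satisfies $\|f\| \leq C_2 \|\delta\|$. By \eqref{eq:trace}, the hypothesis on $\delta$ becomes
  \[
    \sum_\lambda \theta(\lambda) \lambda^N f(\lambda) = 0.
  \]
  Let $p \in S$. We have $|f(\lambda)|_p \leq 1$ for every root $\lambda$. We isolate the term of $\lambda_p$ and use Lemma~\ref{lem:roots} with the ultrametric inequality, which gives $|f(\lambda_p)|_p \leq C_3\, p^{-N/p}$. Each $\lambda_p$ has degree $R \geq H$, so Lemma~\ref{lem:roth} yields
  \[
    \kappa_1 (C_2 \|\delta\|)^{-H-1} \leq \prod_{p \in S} |f(\lambda_p)|_p \leq C_3^{|S|}\, \Gamma^{-(H+1)N}.
  \]
  The claim follows by taking $(H+1)$-st roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
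  By Lemma~\ref{lem:ceil}, only the lower bound needs a proof. We fix $L \geq 1$ and $0 < \varepsilon < 1$. Let $H$ and $a$ be given by Proposition~\ref{prop:free}, and let $T_0$ be the length of $a$. Let $R$ and $\kappa$ be given by Proposition~\ref{prop:read} for $\Gamma = (16H)^{1/\varepsilon}$. For large $k$, we set
  \[
    M = \left\lfloor \frac{(1-\varepsilon)k - 1 - T_0}{L} \right\rfloor, \qquad T = T_0 + ML, \qquad N = k - 1 - T,
  \]
  so that $N \geq \varepsilon k \geq H$. We extend each ceiling formed by $a$ and $M$ blocks to a closed ceiling $c$ of length $k-1$ by
  \[
    c_{T+t} = \min(H+t,\ R,\ N+1-t) \qquad (0 \leq t \leq N).
  \]
  A path that starts at level at most $H$ and reaches level $1$ after $N$ steps automatically respects the first and the third of these bounds. By Lemma~\ref{lem:state}, we thus have $W(c) = (J_R^N u^T)_1$.

  Up to time $T$, all levels are at most $2H$, so the entries of $u^T$ lie between $0$ and $(8H)^k$. Suppose that two distinct ceilings of our family have the same value of $W$, and let $\delta$ be the difference of their states at time $T$. It is non-zero by Proposition~\ref{prop:free}, so Proposition~\ref{prop:read} gives
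  \[
    (8H)^k \geq \|\delta\| \geq \kappa\, \Gamma^N \geq \kappa\, (16H)^k.
  \]
  This is impossible for large $k$. Hence $\alpha_k \geq (\Mot_L)^M$ for large $k$, and
  \[
    \liminf_{k \to \infty} \alpha_k^{1/k} \geq (\Mot_L)^{(1-\varepsilon)/L}.
  \]
  The right-hand side tends to $3$ when $\varepsilon \to 0$ and $L \to \infty$.
\end{proof}

\begin{rmk}\label{rmk:fibers}
  Theorem~\ref{thm:alpha} cannot be obtained from a uniform bound on the number of ceilings sharing a value. Indeed, $W$ is multiplicative under concatenation of closed ceilings. All the $\binom{i+j}{i}$ concatenations of $i$ copies of $(1,1)$ and $j$ copies of $(1,2,1)$ thus have the value $2^i 6^j$.
\end{rmk}

\section{Recovering a pinnacle set from a polynomial}\label{sec:free2}

We turn to $|\sym_n(P)|$. For a polynomial $F(z)$, we write $F_i$ for the coefficient of $z^i$, with $F_{-1} = 0$. We let two letters act on polynomials by
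\[
  F \cdot \sU = \big(z(z+2)F\big)', \qquad F \cdot \sD = F'.
\]
In terms of coefficients,
\begin{equation}\label{eq:UD}
  (F \cdot \sU)_i = (i+1)(2F_i + F_{i-1}), \qquad (F \cdot \sD)_i = (i+1) F_{i+1}.
\end{equation}
A word acts letter by letter, from left to right. To $P \subseteq \{2, \ldots, n\}$ we associate the word $w_P = w_2 w_3 \cdots w_n$, where $w_j = \sD$ if $j \in P$, and $w_j = \sU$ otherwise.

\begin{lem}\label{lem:word}
  The number $|\sym_n(P)|$ is the constant term of $1 \cdot w_P$.
\end{lem}
\begin{proof}
  We read the paths of Theorem~\ref{thm:fang}(i) backward. Let $\phi^j_i$ be the total weight of the possible sequences of last $j-1$ steps, starting from height $i$. Then $\phi^1_i$ is $1$ for $i = 0$, and $0$ otherwise. We have $\phi^j_i = \phi^{j-1}_{i+1}$ if $j \in P$, and $\phi^j_i = 2(i+1)\phi^{j-1}_i + i(i+1)\phi^{j-1}_{i-1}$ if not. By \eqref{eq:UD}, it follows that $\sum_i \phi^j_i z^i / i! = 1 \cdot w_2 \cdots w_j$.
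\end{proof}

For instance, $1 \cdot \sU\sU = 6z^2 + 12z + 4$, so $|\sym_4(\{4\})| = 12$.

We fix $L \geq 2$. A \tdef{Dyck block} is a word with $L$ letters $\sU$ and $L$ letters $\sD$, in which no prefix has more $\sD$'s than $\sU$'s. Their number is the Catalan number $\Cat_L$. A Dyck block preserves the degree of every non-zero polynomial, so it acts injectively. Here is the analogue of Proposition~\ref{prop:free}.

\begin{prop}\label{prop:free2}
  For every $L \geq 2$, there are $H \geq 2L$ and a word $a$ of the form $\sU^H (\sU\sD)^t$ with the following property. For every $M \geq 0$, the $(\Cat_L)^M$ polynomials $1 \cdot a\, b_1 \cdots b_M$, where $b_1, \ldots, b_M$ are Dyck blocks, are distinct.
\end{prop}

This time, we read the last block from the ratios of the coefficients of low degree. A polynomial $F$ of degree $d$ is \tdef{positive} if $F_0, \ldots, F_d > 0$. This property is preserved by $\sU$, and also by $\sD$ when $d \geq 1$. For a positive $F$, let $\rho_i(F) = F_{i-1}/F_i$ for $0 \leq i \leq d$. By \eqref{eq:UD}, for $i \geq 1$,
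\begin{equation}\label{eq:rho}
  \rho_i(F \cdot \sD) = \frac{i}{i+1}\, \rho_{i+1}(F), \qquad
  \rho_i(F \cdot \sU) = \frac{i}{i+1} \big(2 + \rho_{i-1}(F)\big) \frac{\rho_i(F)}{2 + \rho_i(F)},
\end{equation}
where the last fraction is replaced by $1$ when $i = d+1$. We compare these ratios with
\[
  \gamma_i(d, \nu) = \frac{2i(i+\nu)}{(d-i+1)(d+2\nu+i)} \qquad (0 \leq i \leq d).
\]
For $\nu \geq 0$, these are the ratios of the $\nu$-th derivative of the Legendre polynomial of degree $d+\nu$, taken at $1+z$, although we will not use this fact. We write $\rho(F) \leq \gamma(d,\nu)$ when $\rho_i(F) \leq \gamma_i(d,\nu)$ for all $0 \leq i \leq d$, and similarly for $\geq$.

\begin{lem}\label{lem:gamma}
  Let $F$ be positive of degree $d \geq 1$, and let $\nu$ be an integer with $d + 2\nu \geq 2$.
  \begin{enumerate}
  \item[(i)] Suppose that $\rho(F) \leq \gamma(d,\nu)$. Then $\rho(F \cdot \sD) \leq \gamma(d-1,\nu+1)$. If moreover $\nu \geq 1$, then $\rho(F \cdot \sU) \leq \gamma(d+1,\nu-1)$.
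  \item[(ii)] Suppose that $\rho(F) \geq \gamma(d,\nu)$. Then $\rho(F \cdot \sD) \geq \gamma(d-1,\nu+1)$. If moreover $\nu \leq 1$, then $\rho(F \cdot \sU) \geq \gamma(d+1,\nu-1)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For $i = 0$, all quantities are zero. The claims on $\sD$ follow from \eqref{eq:rho} and the identity $\frac{i}{i+1}\gamma_{i+1}(d,\nu) = \gamma_i(d-1,\nu+1)$. For $\sU$, we write $\gamma_i = \gamma_i(d,\nu)$, and for $0 \leq i \leq d+1$ we set
  \[
    A_i = (d-i+1)(d+2\nu+i) + i(i+\nu) = (d+1)(d+2\nu) + i(1-\nu).
  \]
  The first expression shows that $A_i > 0$ when $\nu \geq 0$, and the second one does when $\nu < 0$. For $i \leq d$, we have
  \[
    2 + \gamma_i = \frac{2A_i}{(d-i+1)(d+2\nu+i)} > 0, \qquad \frac{\gamma_i}{2+\gamma_i} = \frac{i(i+\nu)}{A_i}.
  \]
  For $i = d+1$, we have $i(i+\nu)/A_i = 1$. In the formula for $\rho_i(F \cdot \sU)$ in \eqref{eq:rho}, we replace first $\rho_{i-1}(F)$ by $\gamma_{i-1}$, and then $\rho_i(F)$ by $\gamma_i$. As $x/(2+x)$ is increasing for $x > -2$, both replacements weakly increase the value in case (i), and weakly decrease it in case (ii). The result, for $1 \leq i \leq d+1$, is
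  \[
    \frac{2i}{(d-i+2)(d+2\nu+i-1)} \cdot \frac{i(i+\nu)A_{i-1}}{(i+1)A_i}.
  \]
  Subtracting $\gamma_i(d+1,\nu-1)$ from it, we get a positive multiple of
  \[
    i(i+\nu)A_{i-1} - (i+1)(i+\nu-1)A_i = (1-\nu)(d-i+1)(d+2\nu+i).
  \]
  This is at most $0$ for $\nu \geq 1$, and at least $0$ for $\nu \leq 1$.
\end{proof}

\begin{lem}\label{lem:sandwich}
  For every $H \geq 2L$, there is a word $a_H = \sU^H (\sU\sD)^t$ with the following property. Let $w$ be any prefix of a concatenation of Dyck blocks, and let $d \in [H, H+L]$ be the degree of $F = 1 \cdot a_H w$. Then
  \begin{equation}\label{eq:sandwich}
    \gamma(d, H-d) \leq \rho(F) \leq \gamma(d, H+L-d).
  \end{equation}
\end{lem}
\begin{proof}
  In $w$, the letter $\sU$ is only applied in degrees $H \leq d \leq H+L-1$. By Lemma~\ref{lem:gamma}, it is thus enough to treat the case where $w$ is empty.

  We have $(F \cdot \sU\sD)_i = (i+1)(i+2)(F_i + 2F_{i+1})$. On polynomials of degree at most $H$, this is a triangular map, with the simple largest eigenvalue $(H+1)(H+2)$. The corresponding eigenvector satisfies $(H-i+1)(H+i+2)F_{i-1} = 2i(i+1)F_i$, so its ratios are $\gamma(H,1)$. As $1 \cdot \sU^H$ has degree exactly $H$, the ratios of $1 \cdot \sU^H (\sU\sD)^t$ converge to $\gamma(H,1)$ when $t \to \infty$. For $0 < i < H$, we have $\gamma_i(H,0) < \gamma_i(H,1) < \gamma_i(H,L)$, so \eqref{eq:sandwich} holds at these indices for large $t$. For $i = H$, both bounds are equal to $H$. So is $\rho_H(F)$, because $F$ is an even or an odd function of $z+1$, a property that both letters preserve.
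\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free2}]
  We call \tdef{$H$-word} a word formed by $a_H$ followed by at least $H$ Dyck blocks. We claim that, for $H$ large enough, two $H$-words $w$ and $\bar w$ with $1 \cdot w = 1 \cdot \bar w$ have the same last block. The proposition then follows with $a = a_H (\sU\sD)^{LH}$ by induction on $M$, since Dyck blocks act injectively.

  Suppose that there are counterexamples $(w^H, \bar w^H)$ for infinitely many $H$. By a diagonal extraction, we may assume that, for every $q \geq 1$, the $q$-th blocks from the end of $w^H$ and of $\bar w^H$ are independent of $H$ for large $H$. We obtain in the limit two left-infinite concatenations of Dyck blocks, whose last blocks differ. For $e \geq 1$, let $n_e$ and $\bar n_e$ be their numbers of letters $\sU$ that have exactly $e$ letters $\sD$ to their right. Every Dyck block ends with $\sD$. Hence, the numbers $n_e$ with $(q-1)L < e \leq qL$ sum to $L$ and determine the $q$-th block from the end. The sequence $\Delta_e = n_e - \bar n_e$ is thus not identically zero, and its partial sums lie in $[-L, L]$.

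  We fix $i \geq 1$ and $Q \geq 1$, and we let $H \to \infty$ along our sequence. Let $G^H$ and $\bar G^H$ be the polynomials reached by $w^H$ and $\bar w^H$ before their last $Q$ blocks. By \eqref{eq:sandwich}, every polynomial $F$ met during these blocks satisfies $0 \leq \rho_j(F) = O(H^{-2})$ for $j \leq i + QL$. For $1 \leq j \leq i+QL$, the second formula of \eqref{eq:rho} then reads $\rho_j(F \cdot \sU) = (1+o(1))\frac{j}{j+1}\rho_j(F)$. Going backward through the last $Q$ blocks, we get
  \[
    \rho_i(1 \cdot w^H) = (1+o(1))\, \frac{i}{i+QL}\, \rho_{i+QL}(G^H) \prod_{e=1}^{QL} \left(\frac{i+e}{i+e+1}\right)^{n_e},
  \]
  and likewise for $\bar w^H$. The two left-hand sides are equal. Moreover, for $j = i+QL$, both $\rho_j(G^H)$ and $\rho_j(\bar G^H)$ lie between $\gamma_j(H,0)$ and $\gamma_j(H,L) \leq (1 + L/j)\gamma_j(H,0)$. Taking logarithms and passing to the limit, we find
  \begin{equation}\label{eq:moments}
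    \left| \sum_{e=1}^{QL} \Delta_e \log \frac{i+e+1}{i+e} \right| \leq \log\left(1 + \frac{L}{i+QL}\right) \leq \frac{1}{Q}.
  \end{equation}

  Let $\omega(x) = (1-x)/\log(1/x)$, which takes values in $(0,1)$ for $0 < x < 1$. For $y > 0$, we have $\log\frac{y+1}{y} = \int_0^1 x^{y-1}\omega(x)\,dx$. By Abel summation, the partial sums of the series $\Delta(x) = \sum_{e \geq 1} \Delta_e x^e$ are at most $L$ in absolute value on $(0,1)$. We may thus let $Q \to \infty$ in \eqref{eq:moments} by dominated convergence, which gives
  \[
    \int_0^1 x^{i-1} \Delta(x)\, \omega(x)\, dx = 0 \qquad \text{for all } i \geq 1.
  \]
  A bounded continuous function on $(0,1)$ that is orthogonal to all polynomials is zero. Therefore $\Delta(x) = 0$ on $(0,1)$, and all the $\Delta_e$ vanish, which is a contradiction.
\end{proof}

\section{Distinct values of $|\sym_n(P)|$}\label{sec:read2}

The transfer matrices are now triangular, so the analogue of Proposition~\ref{prop:read} is elementary.

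\begin{prop}\label{prop:read2}
  Let $H \geq 1$ and $\Gamma > 1$, and let $\sG = \sU^H \sD^H$. There are an integer $R \geq 1$ and a constant $\kappa > 0$ with the following property. For every $m \geq 0$, if $F \in \ZZ[z]$ is non-zero of degree at most $H$, and if $F \cdot \sU^R \sG^m \sD^R$ has constant term $0$, then $\|F\| \geq \kappa\, \Gamma^m$.
\end{prop}
\begin{proof}
  By \eqref{eq:UD}, the polynomial $z^r \cdot \sG$ has degree $r$ and non-negative coefficients. Its coefficient of $z^{r-1}$ is positive for $r \geq 1$, and its leading coefficient is
  \[
    \mu_r = \prod_{t=1}^H (r+t)(r+t+1).
  \]
  As $\mu_r$ is strictly increasing in $r$, there is a unique monic $E_r \in \QQ[z]$ of degree $r$ with $E_r \cdot \sG = \mu_r E_r$. For $i < r$, its coefficients satisfy
  \[
    (\mu_r - \mu_i)(E_r)_i = \sum_{i < j \leq r} (E_r)_j\, (z^j \cdot \sG)_i,
  \]
  so $E_r$ is positive, by downward induction on $i$.

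  We choose distinct primes $q_0, \ldots, q_H$ larger than both $\Gamma$ and $H+1$. By the Chinese remainder theorem, there is $R \geq 1$ such that $q_j$ divides $R+j$ for all $0 \leq j \leq H$. Then $q_j$ divides $\mu_{R+i}$ for $0 \leq i < j$, since $R+j$ is one of its factors. It does not divide $\mu_{R+j}$, whose factors lie between $R+j+1$ and $R+j+H+1$.

  Let $j$ be the degree of $F$, and write $F \cdot \sU^R = \sum_{r \leq R+j} y_r E_r$, with $y_{R+j} \neq 0$. The constant term of $F \cdot \sU^R \sG^m \sD^R$ is
  \[
    \sum_{i=0}^j Y_i\, \mu_{R+i}^m, \qquad \text{where } Y_i = R!\, (E_{R+i})_R\, y_{R+i}.
  \]
  We have $Y_j \neq 0$, since $E_{R+j}$ is positive. Each $Y_i$ is a rational linear form in the coefficients of $F$. There are thus positive integers $C_1$ and $C_2$, depending only on $H$ and $R$, such that $C_1 Y_i$ is an integer of absolute value at most $C_2\|F\|$. If the sum above vanishes, then $q_j^m$ divides $C_1 Y_j$. Hence $C_2 \|F\| \geq q_j^m \geq \Gamma^m$.
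\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
  We clearly have $\beta_n \leq 2^n$. We fix $L \geq 2$ and $0 < \varepsilon < 1$. Let $H$ and $a$ be given by Proposition~\ref{prop:free2}, and let $R$ and $\kappa$ be given by Proposition~\ref{prop:read2} for $\Gamma = (18H)^{2H/\varepsilon}$. For large $n$, let $m = \lceil \varepsilon n/(2H) \rceil$, and consider the words of length $n-1$ of the form
  \[
    w = a\, b_1 \cdots b_M\, \sU^R \sG^m \sD^R\, \sU^\ell,
  \]
  where $b_1, \ldots, b_M$ are Dyck blocks and $0 \leq \ell < 2L$. The integers $M$ and $\ell$ are determined by $n$, and $2LM = (1-\varepsilon)n - O(1)$. Each such word is $w_P$ for some $P \subseteq \{2, \ldots, n\}$. By Lemma~\ref{lem:word}, the number $|\sym_n(P)|$ is the constant term of the positive polynomial $1 \cdot w$, so it is not zero. The last $\ell$ letters only multiply this term by $2^\ell$.

  During $a\, b_1 \cdots b_M$, the degree is at most $2H$, so each letter multiplies the norm by at most $3(2H+1) \leq 9H$. The polynomial reached at that point thus has degree $H$ and integer coefficients between $0$ and $(9H)^n$. Suppose that two distinct words give the same value of $|\sym_n(P)|$, and let $F$ be the difference of these polynomials. It is non-zero by Proposition~\ref{prop:free2}, and Proposition~\ref{prop:read2} gives
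  \[
    (9H)^n \geq \|F\| \geq \kappa\, \Gamma^m \geq \kappa\, (18H)^n,
  \]
  which is impossible for large $n$. Hence $\liminf_{n \to \infty} \beta_n^{1/n} \geq (\Cat_L)^{(1-\varepsilon)/(2L)}$. This bound tends to $2$ when $\varepsilon \to 0$ and $L \to \infty$.
\end{proof}

\begin{rmk}
  For fixed $L$ and $\varepsilon$, the sets $P$ used above have $n - 2|P|$ bounded. Some slack is necessary, however. If $P$ is admissible of size $k \geq 1$ and $n = 2k+1$, then $1 \cdot w_P$ is a constant. By following leading coefficients, we see that it is the product of $(d+1)(d+2)$ over all letters $\sU$, where $d$ is the degree in which the letter is applied. It depends only on the numbers of such letters for $d = 0, 1, \ldots$, which form a composition of $k$. These $\Cat_k$ sets thus give at most $2^{k-1}$ values.
\end{rmk}

Our proofs determine the growth constants, but they give no explicit bound on the subexponential factors, as they rely on the Subspace Theorem in one case and on compactness in the other. The last value computed in \cite{Fang} gives $\alpha_{19}/\Mot_{18} \approx 0.118$, which leads to the following finer question.

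\begin{open}
  Are the ratios $\alpha_k / \Mot_{k-1}$ and $\beta_n / \binom{n-1}{\lfloor (n-1)/2 \rfloor}$ bounded away from $0$?
\end{open}

\end{document}
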